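\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Higson compactifications, $\mu$-types and cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathfrak C}
\newcommand{\hd}{h_{\mathrm{df}}}
\newcommand{\nd}{\nu_{\mathrm{df}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Kdim}{Kdim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
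\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

\begin{abstract}
Gromov asked whether a uniformly contractible $n$-manifold has a proper
Lipschitz map of degree one to $\R^n$. Weinberger conjectured that the
compactly supported cohomology of a uniformly contractible space comes
from its Higson corona. We prove both statements for proper metric
spaces definable in an o-minimal expansion of the real field. We show
that the definable slowly oscillating functions determine an acyclic
compactification, whose corona has smaller dimension than the space.
This follows from a theorem on the space of types of a quotient $X/E$,
where $E$ is a type-definable equivalence relation of possibly
unbounded index. By the same theorem, the space of $\mu$-types of a
definable group has the cohomology and the dimension of the group.
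\end{abstract}

\section{Introduction}

This note treats two questions of large scale geometry for spaces
definable in an o-minimal structure. The plane already shows what is
involved.

\begin{example}\label{plane}
A function $f$ on $\R^2$ is \emph{slowly oscillating} if, for each $r$,
its oscillation on the ball $B(x,r)$ tends to $0$ as $x\to\infty$. The
bounded continuous functions of this kind determine the Higson
compactification $h\R^2$. This space is not acyclic. Indeed
$x\mapsto\exp(i\sqrt{\|x\|})$ is slowly oscillating and has no bounded
continuous logarithm, so it gives a non-zero class in
$\check H^1(h\R^2;\Z)$.

If we allow only semialgebraic functions, this class disappears. The
resulting compactification is still far from being a disc. The functions
\[
f_\lambda(x_1,x_2)=\max\Big(0,\;1-\frac{|x_2-\lambda x_1|}{\sqrt{1+|x_1|}}\Big)
\qquad(\lambda\in\R)
\]
are slowly oscillating, and any two of their supports meet in a bounded
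set. So the part at infinity contains $2^{\aleph_0}$ disjoint non-empty
open sets and is not metrizable. We will see that it is nevertheless
one-dimensional and has the cohomology of a circle.
\end{example}

Let $X$ be an unbounded proper metric space. Its Higson
compactification $hX$ is defined as in the example, and
$\nu X=hX\setminus X$ is its {\bf Higson corona}. The space $X$ is
{\bf uniformly contractible} if for every $r$ there is $R\geq r$ such
that each ball $B(x,r)$ is null-homotopic in $B(x,R)$. An $n$-manifold
with a proper metric is {\bf hypereuclidean} if it has a proper
Lipschitz map of degree one to $\R^n$. The following problems arose from
the study of positive scalar curvature and of the Novikov conjecture
(see \cite{Dr00} for a survey).

\begin{question}[Gromov \cite{Gromov}]\label{gromov}
Is every uniformly contractible manifold hypereuclidean?
\end{question}

\begin{conjecture}[Weinberger, see \cite{Roe,Dr00}]\label{weinberger}
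If $X$ is uniformly contractible, the coboundary
$\delta\colon\check H^{k-1}(\nu X;\Q)\to H^k_c(X;\Q)$ is onto.
\end{conjecture}

The conjecture would follow if $hX$ were acyclic, but this fails in
degree one by Keesling \cite{Keesling} and in higher degrees by
Dranishnikov and Ferry \cite{DF}. Question \ref{gromov} needs some
hypothesis on the metric: Dranishnikov, Ferry and Weinberger
\cite{DFW03} built a counterexample from a cell-like map which raises
dimension. The closest positive results that we know assume finite
asymptotic dimension. For the universal cover $X$ of a closed aspherical
manifold, this assumption implies that $X\times\R^k$ is hypereuclidean
for some $k$ \cite{Dr06}, and that $hX$ is acyclic modulo $p$
\cite{DFW08}.

We now state our results. By a {\bf definable metric space} we mean a
set $X\subset\R^m$ with a metric $d$ inducing the euclidean topology,
both definable in an o-minimal expansion of the real field. If $X$ is
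proper, let $\hd X$ be the compactification determined by the bounded,
continuous, slowly oscillating \emph{definable} functions, and let
$\nd X=\hd X\setminus X$. For compact Hausdorff spaces, $\dim$ is the
covering dimension.

\begin{theorem}\label{A}
Let $X$ be an unbounded, proper, uniformly contractible definable metric
space. Then $\hd X$ is acyclic in \v{C}ech cohomology with any
coefficients, and $\dim\nd X\leq\dim X-1$. Conjecture \ref{weinberger}
holds for $X$ and its ordinary corona $\nu X$, with any coefficients.
\end{theorem}

\begin{theorem}\label{B}
If moreover $X$ is a topological $n$-manifold without boundary, there is
a definable proper Lipschitz map $X\to\R^n$ of degree one.
\end{theorem}

Thus we need neither a euclidean factor nor bounded geometry. Theorem
\ref{B} applies for instance to uniformly contractible closed
semialgebraic submanifolds of $\R^m$ with their induced Riemannian metric
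(Corollary \ref{submanifolds}). Definability of the distance is a real
restriction, and we claim nothing about universal covers of arbitrary
aspherical manifolds.

The same proof applies to a compact space coming from model theory. Let
$G$ be a group definable in an o-minimal expansion $M$ of a real closed
field. Peterzil and Starchenko \cite{PS17} introduced the space
$S^\mu_G(M)$ of types of $G$ up to infinitesimal translations, a
definable version of the Samuel compactification. It is compared with
the space of closed types in \cite{BFP}. Its cohomology and dimension do
not seem to have been determined in general.

\begin{theorem}\label{C}
The \v{C}ech cohomology of $S^\mu_G(M)$ is naturally isomorphic to the
o-minimal cohomology of $G$, and $\dim S^\mu_G(M)=\dim G$.
\end{theorem}

Both $\hd X$ and $S^\mu_G(M)$ are quotients of an o-minimal spectrum,
induced by a type-definable equivalence relation $E$. Berarducci
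\cite{B07} showed, for the quotient $G/G^{00}$, that the Vietoris--Begle
theorem reduces the computation of the cohomology to the acyclicity of
the fibers. We use this reduction. In that case, completed in \cite{B09},
and in the more general setting of \cite{AB}, the relation has bounded
index and a fiber corresponds to a single class. For us a fiber is a
union of unboundedly many classes, and the main point is to contract this
union. We do so in Sections \ref{sconv} and \ref{scoh}, by means of a
convexity property of types. In Section \ref{sdim} we show that the
quotient map does not raise dimension when the classes have bounded
complexity. The last three sections contain the applications.

\section{Spaces of types}

Let $M$ be an o-minimal expansion of a real closed field. Fix a
$\kappa$-saturated and strongly $\kappa$-homogeneous elementary extension
$\C$, with $\kappa$ larger than the cardinalities of $M$ and of the
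language. {\bf Small} means of cardinality $<\kappa$. {\bf Definable}
means definable with parameters from $M$, and we say $\C$-definable when
other parameters are allowed. Definable sets are identified with their
sets of points in $\C$. A {\bf type-definable} set is an intersection of
definable sets. By saturation, projections of type-definable sets are
type-definable, and a small intersection of open $\C$-definable subsets
of a definable set is open in it. For basic o-minimality we refer to
\cite{vdD}.

For $Y$ definable, $\wt Y$ is the set of complete types over $M$
containing $Y$. It carries the {\bf spectral topology}, with basis the
sets $\wt U$ for $U$ definable and open in $Y$. For $Z\subset Y$
type-definable, $\wt Z\subset\wt Y$ is the set of types of elements of
$Z$. We write $\beta Y$ for the subspace of closed points of $\wt Y$.

Throughout, $H^*$ is sheaf cohomology, which on compact Hausdorff spaces
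agrees with \v{C}ech cohomology, and $\Lambda$ is an abelian group. The
Krull dimension $\Kdim$ of a spectral space is the supremum of the
lengths of chains of proper specializations.

\begin{fact}\label{facts}
Let $Y$ be a definable set.
\begin{enumerate}
\item (\cite{Pillay,EJP,CC}) $\wt Y$ is a normal spectral space, and each
of its non-empty closed subsets meets $\beta Y$. The space $\beta Y$ is
compact Hausdorff, and restriction gives
$H^*(\wt Y;\Lambda)\simeq H^*(\beta Y;\Lambda)$.
\item (\cite{Delfs,EJP}) The o-minimal cohomology $H^*(\wt Y;\Lambda)$
satisfies the Eilenberg--Steenrod axioms for definable maps and
homotopies. If $M$ expands the real field, it is the singular cohomology
of $Y(\R)$.
\item (\cite[Thm.~3.1]{Delfs}, \cite{EJP}) For $K\subset\wt Y$ closed and
any sheaf $\mathcal F$, we have
$H^*(K;\mathcal F)=\varinjlim H^*(U;\mathcal F)$, where $U$ ranges over
the open neighbourhoods of $K$. In other words, $K$ is taut.
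\item (\cite{CC,Scheiderer}) The cohomology of any sheaf on a closed
subset $K\subset\wt Y$ vanishes in degrees above $\Kdim K$.
\end{enumerate}
\end{fact}

By normality and compactness, finitely many disjoint compact subsets of
$\beta Y$ are contained in sets $\wt U_i$, with the $U_i$ definable, open
in $Y$ and pairwise disjoint.

\begin{remark}\label{krull}
Let $\dim p$ be the least dimension of a set in the type $p$. If
$q\neq p$ lies in the closure of $p$, then $\dim q<\dim p$. Indeed,
choose $D\in p$ of least dimension with $D\notin q$. Then $q$ contains
$\Cl(D)\setminus D$. In particular $\Kdim\wt Y\leq\dim Y$.
\end{remark}

From now on $X$ is a definable set and $E$ is a type-definable
equivalence relation on $X$ \emph{whose classes are open in $X$}. The
class of $a$ is written $[a]$. For $p\in\wt X$, let $[p]$ be the union of
the classes of the realizations of $p$. It is type-definable and open.

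\begin{definition}
For $p,q\in\wt X$, put $p\sim q$ if $aEb$ for some $a\models p$ and
$b\models q$. Let $S(X/E)$ be the set of classes of $\sim$, with the
quotient of the Stone topology, and let $\Psi\colon\wt X\to S(X/E)$ be
the projection.
\end{definition}

By homogeneity, if $p\sim q$ then $q$ is realized in $[a]$ for
\emph{every} $a\models p$. So $\sim$ is an equivalence relation. It is
closed in the Stone topology, being the continuous image of the compact
set of types of pairs in $E$. Hence $S(X/E)$ is compact Hausdorff. The
fiber of $\Psi$ through $p$ is $\wt{[p]}$. The next proof is the one
given in \cite{B07} for relations of bounded index.

\begin{lemma}\label{continuous}
$\Psi$ is continuous and closed for the spectral topology on $\wt X$.
\end{lemma}

\begin{proof}
The preimage of a closed set is $\wt Z$, where $Z$ is a type-definable
union of classes. Write $Z=\bigcap_i Z_i$ with the $Z_i\subset X$
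definable and downward directed. Since the classes are open, each
$x\in X\setminus Z$ lies in an open box disjoint from $Z$. By saturation
this box is disjoint from some $Z_i$. So $Z$ is the intersection of the
closures of the $Z_i$ in $X$, and $\wt Z$ is closed. Finally, a
continuous map from a quasi-compact space to a Hausdorff space is closed.
\end{proof}

\section{Convexity}\label{sconv}

Every $y\in[p]$ is equivalent to a realization of $p$. We want to choose
this realization, approximately, as a continuous definable function of
$y$. The following lemma allows us to proceed one coordinate at a time.

\begin{lemma}\label{convex}
Let $q$ be a complete type over $M$ in $d$ variables, and let $f$ be a
definable map sending the realizations of $q$ into $X$. Let $y\in X$,
$1\leq j\leq d$ and $c\in\C^{j-1}$. Then
\[
I=\{u_j\mid u\models q,\ f(u)Ey,\ (u_1,\dots,u_{j-1})=c\}
\]
is a convex subset of $\C$.
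\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of automorphisms of $\C$ which fix $M$ and $c$
pointwise and $[y]$ setwise. The set $I$ is $\Gamma$-invariant and is a
small intersection of $\C$-definable sets.

Suppose that $u,u'$ witness $u_j,u'_j\in I$, and that $u_j<b<u'_j$ with
$b\notin I$. The $\Gamma$-orbit of $b$ is
\[
J=\{b'\mid \exists y'\ (y'Ey \text{ and } \tp(b'y'/Mc)=\tp(by/Mc))\}.
\]
It is disjoint from $I$, and it is also a small intersection of
$\C$-definable sets. By saturation there is a $\C$-definable
$D\subset\C$ which contains $I$ and is disjoint from $J$.

Let $\sigma$ be an automorphism over $M$ with $\sigma u=u'$. It fixes $c$
and sends $f(u)\in[y]$ to $f(u')\in[y]$, so $\sigma\in\Gamma$. The terms
of the sequence
\[
u_j<b<\sigma u_j<\sigma b<\sigma^2u_j<\sigma^2b<\cdots
\]
lie alternately inside and outside $D$. This contradicts o-minimality.
\end{proof}

We also need a standard selection argument.

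\begin{lemma}\label{section}
Let $B$ be definable, and let $O\subset B\times\C$ be definable and
relatively open, with non-empty fibers $O_w$ for $w\in B$. There is a
continuous definable $g\colon B\to\C$ such that $g(w)$ lies in the convex
hull of $O_w$ for every $w$.
\end{lemma}

\begin{proof}
By definable choice and cell decomposition, $B$ is a finite union of
cells $C_i$ carrying continuous definable functions $g_i$ with graph in
$O$. A cell is locally closed, so $C_i$ is closed in a definable open
subset $U_i$ of $B$. Extend $g_i$ to $U_i$ by the definable Tietze
theorem \cite[Ch.~8, \S3]{vdD}. As $O$ is open, we can shrink $U_i$
around $C_i$ so that the graph of the extension stays in $O$. Take a
definable partition of unity $(\lambda_i)$ subordinate to $(U_i)$
\cite[Ch.~6, \S3]{vdD}, and put $g=\sum_i\lambda_ig_i$.
\end{proof}

\begin{proposition}\label{selection}
Let $p\in\wt X$, let $Y\subset X$ belong to $p$, and let $R\supset E$ be
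definable. There are a definable open $V\subset X$ containing $[p]$ and a
continuous definable map $s\colon V\to Y$ such that $(s(y),y)\in R$ for
all $y\in V$.
\end{proposition}

\begin{proof}
We may assume that $Y$ is a cell of dimension $d=\dim p$. Let
$f\colon Y'\to Y$ be a definable homeomorphism from an open cell
$Y'\subset\C^d$, and let $q$ be the type corresponding to $p$. Every set
in $q$ has dimension $d$, so its interior is in $q$. Hence the
realizations of $q$ form an open set. Since the classes of $E$ are open,
the type-definable set
\[
Z=\{(y,u)\in X\times\C^d\mid u\models q,\ f(u)Ey\}
\]
is open in $X\times\C^d$. Let $Z_j$ be its projection to $X\times\C^j$.
Each $Z_j$ is open and type-definable, and $Z_0=[p]$. By Lemma
\ref{convex} the fibers of $Z_j\to Z_{j-1}$ are convex.

\begin{claim}
If $Z_j\subset D\subset X\times\C^j$ with $D$ definable, there are a
definable $V\supset Z_0$ and a continuous definable
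$t\colon V\to\C^j$ with graph in $D$.
\end{claim}

For $j=0$ take $V=D$. Let $j>0$. By convexity and saturation there is a
definable $O$ with $Z_j\subset O\subset X\times\C^j$ such that
\[
(w,b)\in O,\quad (w,b')\in O,\quad b\leq b''\leq b'
\quad\Longrightarrow\quad (w,b'')\in D.
\]
Since $Z_j$ is open, we may replace $O$ by its interior in
$X\times\C^j$. Let $B\supset Z_{j-1}$ be the projection of $O$. Lemma
\ref{section} gives a continuous definable $g\colon B\to\C$ with graph in
$D$. By induction there are $V\supset Z_0$ and
$t'\colon V\to\C^{j-1}$ with graph in $B$. The map
$t(y)=(t'(y),g(y,t'(y)))$ proves the claim.

Apply the claim with $j=d$ and
$D=\{(y,u)\in X\times Y'\mid(f(u),y)\in R\}$. Put $s=f\circ t$, and
replace $V$ by its interior in $X$, which still contains the open set
$[p]$.
\end{proof}

\section{Cohomology}\label{scoh}

\begin{definition}
A class $C$ of $E$ is {\bf cell-like} if for every $\C$-definable
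$W\supset C$ there is a $\C$-definable $V$, with $C\subset V\subset W$,
such that the inclusion $V\to W$ is $\C$-definably homotopic to a
constant.
\end{definition}

By saturation, this holds if $C$ is a small directed intersection of
$\C$-definably contractible sets.

\begin{theorem}\label{fibers}
Suppose that the classes of $E$ are cell-like, and let $p\in\wt X$. For
every definable $W$ with $[p]\subset W\subset X$, there is a definable
open $V\subset X$, with $[p]\subset V\subset W$, such that the inclusion
$V\to W$ is definably homotopic to a constant.
\end{theorem}

\begin{proof}
For a relation $R$ on $X$, write $R(x)=\{y\mid(x,y)\in R\}$. Let
$a\models p$. The class $[a]$ is cell-like and contained in $W$. It is
the directed intersection of the sets $R(a)$, for $R\supset E$ definable.
So for some such $R$ there is a $\C$-definable null-homotopy of $R(a)$ in
$W$. Since $\dcl(Ma)$ is an elementary substructure of $\C$, the
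parameters of this homotopy can be taken to be definable functions of
$a$.

We thus obtain a set $Y\subset X$ in $p$ and a definable map
\[
H\colon\{(x,y,t)\mid x\in Y,\ y\in R(x),\ 0\leq t\leq 1\}\to W,
\]
continuous in $(y,t)$ for each $x$, such that
\[
H(x,y,0)=y,\qquad H(x,y,1)=H(x,x,1).
\]
A fiberwise continuous definable map is continuous over each piece of a
finite definable partition of the base \cite[Ch.~6, \S2]{vdD}. Shrinking
$Y$ within $p$, we may therefore assume that $H$ is continuous and that
$Y$ is a cell.

Let $s\colon V\to Y$ be given by Proposition \ref{selection}. The map
$(y,t)\mapsto H(s(y),y,t)$ is defined and continuous on $V\times[0,1]$,
with values in $W$. For $t=0$ it is the inclusion, so $V\subset W$. For
$t=1$ it factors through $s$. This suffices, because the cell $Y$ is
definably contractible.
\end{proof}

We use the Vietoris--Begle theorem in the following form.

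\begin{fact}[{\cite[Ch.~II, Thm.~11.7]{Bredon}}]\label{VB}
Let $f\colon T\to S$ be a closed continuous surjection with taut
connected fibers, and let $\mathcal F$ be a sheaf on $S$. If
$H^k(f^{-1}(s);\mathcal F_s)=0$ for all $s\in S$ and $k>0$, then
$f^*\colon H^*(S;\mathcal F)\to H^*(T;f^*\mathcal F)$ is an isomorphism.
\end{fact}

\begin{theorem}\label{cohomology}
Suppose that the classes of $E$ are cell-like. For every sheaf
$\mathcal F$ on $S(X/E)$, the map
\[
\Psi^*\colon H^*(S(X/E);\mathcal F)\to H^*(\wt X;\Psi^*\mathcal F)
\]
is an isomorphism. In particular
$H^*(S(X/E);\Lambda)\simeq H^*(\wt X;\Lambda)$.
\end{theorem}

\begin{proof}
A fiber $\wt{[p]}$ is closed by Lemma \ref{continuous}, so it is taut and
quasi-compact. By quasi-compactness the sets $\wt W$, with $W\supset[p]$
definable and open in $X$, are cofinal among its neighbourhoods. So
\[
H^*(\wt{[p]};\Lambda)=\varinjlim_W H^*(\wt W;\Lambda).
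\]
By Theorem \ref{fibers} and homotopy invariance, for every $W$ some
restriction map out of $H^*(\wt W;\Lambda)$ is the one induced by a
constant map. The limit is therefore $\Lambda$ in degree $0$ and zero in
the other degrees. Thus the fibers are connected and acyclic for every
$\Lambda$, and Fact \ref{VB} applies.
\end{proof}

\section{Dimension}\label{sdim}

Theorem \ref{cohomology} bounds the cohomological dimension of $S(X/E)$.
To bound the covering dimension we need a further hypothesis.

\begin{example}
Let $M=\R$ and $X=S^7$. By \cite{Dr88} there is a cell-like map $\varphi$
from the real sphere onto an infinite-dimensional compact metric space
$K$. Put $xEy$ if $\varphi(\st x)=\varphi(\st y)$, where $\st$ is the
standard part. Each class is the intersection of the semialgebraic
neighbourhoods of a fiber of $\varphi$, so it is open and cell-like. But
$S(X/E)=K$.
\end{example}

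\begin{definition}
$E$ has {\bf bounded complexity} if there is a single definable family of
subsets of $X$ such that each class is the intersection of a small
downward directed collection of members of the family, with parameters in
$\C$.
\end{definition}

We recall some classical results. For (1) see \cite[\S6.2]{EngGT}, for
(2)--(4) see \cite[Ch.~3]{EngDim}, and for Alexandroff's theorem (5) see
the appendix of \cite{Nagami}.

\begin{fact}\label{dimfacts}
Let $f\colon T\to S$ be a continuous surjection of compact Hausdorff
spaces.
\begin{enumerate}
\item The connected components of the fibers of $f$ form a compact
Hausdorff quotient of $T$.
\item If any two disjoint closed subsets of $T$ are separated by a closed
set of dimension $\leq n$, then $\dim T\leq n+1$.
\item If the fibers of $f$ are finite, then $\dim T\leq\dim S$.
\item If the fibers of $f$ have at most $k$ points, then
$\dim S\leq\dim T+k-1$.
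\item If $\dim S$ is finite and $H^k(S,B;\Z)=0$ for all closed
$B\subset S$ and all $k>n$, then $\dim S\leq n$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{components}
Suppose that $E$ has bounded complexity, and let $Y$ be a definable
closed subset of $X$. There is $k$ such that every fiber of
$\Psi|_{\beta Y}$ has at most $k$ connected components.
\end{lemma}

\begin{proof}
By o-minimality there is $k$ such that $Y\cap B$ has at most $k$
definably connected components, for every member $B$ of the family.
Suppose that $\beta Y\cap\wt{[p]}$ is a disjoint union of $k+1$ non-empty
compact sets. Enclose them in sets $\wt U_0,\dots,\wt U_k$, with the
$U_i$ definable, open in $Y$ and pairwise disjoint. The closed set
$(\wt Y\cap\wt{[p]})\setminus\bigcup_i\wt U_i$ does not meet $\beta Y$,
so it is empty.

Let $a\models p$. Then $Y\cap[a]\subset\bigcup_iU_i$. Moreover
$Y\cap[a]$ meets each $U_i$, because every type in $\wt{[p]}$ is realized
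in $[a]$. By saturation $Y\cap B\subset\bigcup_iU_i$ for some member
$B\supset[a]$ of the family. So $Y\cap B$ has more than $k$ components, a
contradiction.
\end{proof}

\begin{theorem}\label{dimension}
Suppose that $E$ has cell-like classes and bounded complexity. Then
$\dim A\leq\Kdim\Psi^{-1}(A)$ for every closed $A\subset S(X/E)$. In
particular $\dim S(X/E)\leq\dim X$.
\end{theorem}

\begin{proof}
For $B\subset A$ closed, $H^*(A,B;\Z)$ is the cohomology of a sheaf on
$S(X/E)$ supported on $A$. By Theorem \ref{cohomology} and Fact
\ref{facts}(4), it vanishes above $\Kdim\Psi^{-1}(A)$. By Fact
\ref{dimfacts}(5), the theorem therefore holds for every $A$ of finite
dimension. In particular every finite-dimensional closed subset of
$S(X/E)$ has dimension at most $n=\dim X$.

For $Y$ definable and closed in $X$, let $S_Y=\Psi(\beta Y)$. We have
$S_X=S(X/E)$, since the fibers of $\Psi$ are closed. It remains to show
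that each $S_Y$ has finite dimension. We use induction on $\dim Y$,
starting with the empty set.

By Fact \ref{dimfacts}(1) we can factor $\Psi|_{\beta Y}$ as
\[
\beta Y\stackrel{m}{\longrightarrow}T\stackrel{l}{\longrightarrow}S_Y,
\]
where $T$ is compact Hausdorff and $m$ is onto with connected fibers. By
Lemma \ref{components}, the fibers of $l$ have at most $k$ points, for
some $k$.

Let $P,Q\subset T$ be disjoint closed sets. There is a definable
$U\subset Y$, open in $Y$, such that $m^{-1}(P)\subset\wt U$ and
$m^{-1}(Q)\subset\wt{U'}$, where $U'=Y\setminus\Cl(U)$. The set
$F=Y\setminus(U\cup U')$ is closed in $X$ and has smaller dimension than
$Y$. Put $L=m(\beta F)$, noting that $\beta F=\beta Y\cap\wt F$. If
$z\in T\setminus L$, the connected set $m^{-1}(z)$ lies in $\wt U$ or in
$\wt{U'}$. Since $m$ is a closed map, these two alternatives split
$T\setminus L$ into disjoint open sets, containing $P$ and $Q$
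respectively. So $L$ separates $P$ from $Q$.

By induction $S_F$ has finite dimension, hence dimension at most $n$. As
$l$ maps $L$ onto $S_F$ with finite fibers, $\dim L\leq n$. It follows
that $\dim T\leq n+1$, and then $\dim S_Y\leq n+k$.
\end{proof}

\section{Groups}

Let $G$ be a definable group of dimension $n$. By the embedding theorem
for regular definable spaces \cite[Ch.~10, Thm.~1.8]{vdD}, we may assume
that its group topology is induced by the ambient space. Let $\mu$ be the
intersection of the definable neighbourhoods of the identity. It is a
type-definable subgroup. Put $xEy$ if $y\in\mu x$. Then $p\sim q$ if and
only if $\mu\cdot p=\mu\cdot q$, so $S(G/E)$ is the space $S^\mu_G(M)$ of
\cite{PS17}.

\begin{proof}[Proof of Theorem \ref{C}]
Fix a chart centered at the identity, and let $B_\varepsilon$ be the open
cube of radius $\varepsilon$ in this chart. The class $\mu a$ is the
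intersection of the sets $B_\varepsilon a$, for sufficiently small
positive $\varepsilon\in M$. These sets are open and $\C$-definably
contractible, and they belong to a single definable family. So Theorems
\ref{cohomology} and \ref{dimension} give
\[
H^*(S^\mu_G(M);\Lambda)\simeq H^*(\wt G;\Lambda),\qquad
\dim S^\mu_G(M)\leq n.
\]

For the opposite inequality we may assume $n\geq1$. Let $C$ be a closed
cube in the chart, with boundary $\partial C$. Two distinct closed types
$p,q\in\beta C$ contain disjoint closed definable sets $P,Q\subset C$.
The set $QP^{-1}$ is closed, being the continuous image of a closed and
bounded set. It does not contain the identity, so it is disjoint from
$\mu$, and $p\not\sim q$. Thus $\Psi$ embeds $\beta C$ in $S^\mu_G(M)$.
By Fact \ref{facts}(1,2) we have
$H^n(\beta C,\beta\partial C;\Z)\simeq\Z$, so $\dim\beta C\geq n$.
\end{proof}

\begin{corollary}
If $G$ is torsion free, $S^\mu_G(M)$ is acyclic.
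\end{corollary}

\begin{proof}
By \cite{PS05}, $G$ is definably homeomorphic to affine $n$-space.
\end{proof}

\section{Higson compactifications}

In the rest of the paper $M$ expands the real field, and $(X,d)$ is an
unbounded proper definable metric space. We write $X(\R)$ when the real
points must be distinguished from the points in $\C$. Balls are open. Fix
$x_0\in X(\R)$ and put $|x|=d(x,x_0)$. A point $x$ is {\bf finite} if
$|x|$ is bounded by a real number, and {\bf infinite} otherwise. By
properness, each finite point is infinitely close to a real point.

Let $\mathcal P$ be the set of definable functions
$\rho\colon[0,\infty)\to(0,\infty)$ which are non-decreasing, unbounded
and $1$-Lipschitz. It is closed under minima and under multiplication by
reals in $(0,1]$.

\begin{remark}\label{slow}
If $r$ is a definable function tending to $+\infty$, there is
$\rho\in\mathcal P$ with $\rho(t)<r(t)$ for all large $t$. Take
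\[
\rho(t)=\tfrac12\inf_{s\geq0}\big(\max(r(s),1)+\max(t-s,0)\big).
\]
\end{remark}

\begin{definition}\label{defE}
Put $xEy$ if $d(x,y)<\rho(|x|)$ for all $\rho\in\mathcal P$.
\end{definition}

\begin{lemma}\label{Eok}
$E$ is a type-definable equivalence relation with open classes and
bounded complexity.
\end{lemma}

\begin{proof}
Clearly $E$ is type-definable and reflexive. Suppose $xEy$ and $xEz$, and
let $\rho\in\mathcal P$. Both $d(x,y)$ and $d(x,z)$ are less than
$\rho(|x|)/4$. So
\[
d(y,z)<\rho(|x|)/2<\rho(|x|)-d(x,y)\leq\rho(|y|),
\]
and $yEz$. This gives symmetry and transitivity. The class of $a$ is the
directed intersection of the balls $B(a,\rho(|a|))$, which proves the
other assertions.
\end{proof}

Let $\mathcal A$ be the set of bounded definable functions $f$ on $X$
such that, for some $\rho\in\mathcal P$,
\begin{equation}\label{lip}
|f(x)-f(y)|\leq\frac{d(x,y)}{\rho(|x|)}\qquad\text{for all }x,y\in X.
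\end{equation}
It is an algebra containing the constants, and its members are continuous
and slowly oscillating.

\begin{lemma}\label{identify}
$S(X/E)$ is naturally homeomorphic to $\hd X$, and the functions in
$\mathcal A$ separate its points. The preimage of $\nd X$ under $\Psi$ is
the set of types of infinite points.
\end{lemma}

\begin{proof}
Let $f$ be bounded, continuous, slowly oscillating and definable. We
check that $xEy$ implies $\st f(x)=\st f(y)$. If $x$ is finite, then $x$
and $y$ are infinitely close to the same real point, and we use
continuity. Suppose $x$ is infinite, and fix a real $\varepsilon>0$. Let
$r(t)$ be the largest $r\in[0,t]$ such that
$|f(v)-f(w)|\leq\varepsilon$ whenever $|v|\geq t$ and $d(v,w)<r$. This
function is definable and tends to infinity. By Remark \ref{slow} we have
$d(x,y)<r(|x|)$, so $|f(x)-f(y)|\leq\varepsilon$. Hence $f$ induces a
continuous real function on $S(X/E)$.

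If $p\not\sim q$, saturation gives $P\in p$, $Q\in q$ and
$\rho\in\mathcal P$ such that $d(x,y)\geq\rho(|x|)$ on $P\times Q$. Put
\[
g(x)=\min(\rho(|x|),d(x,Q)),\qquad f(x)=g(x)/\rho(|x|).
\]
Then $f=1$ on $P$ and $f=0$ on $Q$. Both $g$ and $x\mapsto\rho(|x|)$ are
$1$-Lipschitz and $0\leq f\leq 1$, so
$|f(x)-f(y)|\leq 2d(x,y)/\rho(|x|)$. Thus $f\in\mathcal A$, and
$\mathcal A$ separates the points of $S(X/E)$.

The bounded, continuous, slowly oscillating definable functions therefore
embed $S(X/E)$ in a power of $\R$. The types of real points are dense in
the Stone topology, so the image is the closure of the image of $X(\R)$.
This closure is $\hd X$ by definition. Finally, a point is equivalent to
a real point if and only if it is finite.
\end{proof}

\begin{lemma}\label{classes}
If $X$ is uniformly contractible, the classes of $E$ are cell-like.
\end{lemma}

\begin{proof}
The class of a finite point is the intersection of the definable
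neighbourhoods of a real point. It is cell-like by the local conic
structure of definable sets \cite[Ch.~9, \S2]{vdD}.

For infinite points we need uniformly definable homotopies. Over $\R$, a
null-homotopic continuous definable map is definably null-homotopic.
Indeed, by triangulation every definable set has the definable homotopy
type of a finite polyhedron, and one then applies simplicial
approximation. By the trivialization theorem \cite[Ch.~9, \S1]{vdD}, the
set of triples $(x,r,R)$ with $0<r\leq R$ has a finite definable
partition over whose pieces the family of pairs $(B(x,R),B(x,r))$ is
definably trivial. Hence the set $N$ of real triples such that $B(x,r)$
is null-homotopic in $B(x,R)$ is definable, and there is a definable
family of null-homotopies indexed by $N$. Put
\[
\omega(r)=1+\inf\{R\mid(x,r,R)\in N\text{ for all }x\}.
\]
This function is finite by uniform contractibility. It is definable and
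non-decreasing, and $\omega(r)>r$. By transfer, $B(x,r)$ is
$\C$-definably null-homotopic in $B(x,\omega(r))$ for all $x\in X$ and
all positive $r\in\C$.

Let $a$ be infinite and let $W\supset[a]$ be $\C$-definable. Then $W$
contains $B(a,\rho(|a|))$ for some $\rho\in\mathcal P$. The function
$t\mapsto\sup\{r\mid\omega(r)\leq\rho(t)\}$, taken to be $0$ where the
set is empty, tends to infinity. By Remark \ref{slow} there is
$\rho'\in\mathcal P$ with $\omega(\rho'(t))\leq\rho(t)$ for all large
$t$, and in particular for $t=|a|$. The ball $B(a,\rho'(|a|))$ contains
$[a]$ and is $\C$-definably null-homotopic in $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemmas \ref{Eok}, \ref{identify} and \ref{classes}, Theorems
\ref{cohomology} and \ref{dimension} apply to $\hd X$. So $\hd X$ has the
singular cohomology of $X(\R)$. The latter is acyclic, since each of its
compact subsets lies in a ball and balls are null-homotopic in $X(\R)$.

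The type of an infinite point has dimension between $1$ and $\dim X$. By
Remark \ref{krull}, $\Psi^{-1}(\nd X)$ has Krull dimension at most
$\dim X-1$. The same bound then holds for $\dim\nd X$.

Since $\hd X$ is acyclic, the exact sequence of the pair $(\hd X,\nd X)$
shows that
\begin{equation}\label{delta}
\delta\colon\wt H^{k-1}(\nd X;\Lambda)\to H^k_c(X(\R);\Lambda)
\end{equation}
is an isomorphism, where $\wt H$ is reduced cohomology. The identity of
$X(\R)$ extends to a map of pairs $(hX,\nu X)\to(\hd X,\nd X)$. So
(\ref{delta}) factors through the coboundary of $(hX,\nu X)$, which is
therefore onto.
\end{proof}

\section{Maps of degree one}

Roe \cite{Roe} showed how to obtain a proper Lipschitz map to $\R^n$ from
a suitable map of the corona to $S^{n-1}$. The bound on $\dim\nd X$
provides such a map, and (\ref{lip}) lets us rescale it definably.

\begin{proof}[Proof of Theorem \ref{B}]
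In this proof $X$ stands for $X(\R)$. The manifold $X$ is connected and
simply connected, so $H^n_c(X;\Z)\simeq\Z$. By (\ref{delta}) there is
$\alpha\in\wt H^{n-1}(\nd X;\Z)$ such that $\delta\alpha$ is a generator.
By Hopf's theorem, on a compact Hausdorff space of dimension at most
$n-1$, every integral class of degree $n-1$ is induced by a map to
$S^{n-1}$. So $\alpha=g^*[S^{n-1}]$ for some
$g\colon\nd X\to S^{n-1}\subset\R^n$. (For $n=1$, (\ref{delta}) says that
$\nd X$ has two components, and $g$ distinguishes them.)

By Lemma \ref{identify} and the Stone--Weierstrass theorem, there is
$f\colon X\to\R^n$ with coordinates in $\mathcal A$ whose extension
$\bar f$ to $\hd X$ satisfies $\|\bar f-g\|<1/2$ on $\nd X$. The map of
pairs
\[
\bar f\colon(\hd X,\nd X)\to(\R^n,\R^n\setminus\{0\})
\]
pulls the generator back to
$\delta\alpha\in H^n(\hd X,\nd X;\Z)=H^n_c(X;\Z)$. The set
$K=\{x\in X\mid\|f(x)\|\leq1/2\}$ is compact, because $\|\bar f\|>1/2$ on
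$\nd X$.

Choose $\rho\in\mathcal P$ such that
$\|f(x)-f(y)\|\leq d(x,y)/\rho(|x|)$ for all $x,y$, and put
\[
F(x)=\rho(|x|)f(x).
\]
The map $F$ is definable. It is Lipschitz, since
\begin{align*}
\|F(x)-F(y)\|
&\leq\rho(|x|)\,\|f(x)-f(y)\|+\big|\rho(|x|)-\rho(|y|)\big|\,\|f(y)\|\\
&\leq(1+\sup\|f\|)\,d(x,y).
\end{align*}
It is proper, since $\|F(x)\|\geq\rho(|x|)/2$ outside $K$. Its degree is
given by the image of the generator under
\[
H^n(\R^n,\R^n\setminus\{0\};\Z)\stackrel{F^*}{\longrightarrow}
H^n(X,X\setminus K;\Z)\longrightarrow H^n_c(X;\Z).
\]
As maps of pairs $(X,X\setminus K)\to(\R^n,\R^n\setminus\{0\})$, $F$ and
$f$ are linearly homotopic. So this image is $\delta\alpha$, and $F$ has
degree $\pm1$. If necessary, compose $F$ with a reflection.
\end{proof}

The geodesic distance on a definable submanifold need not be definable.
However, by an argument of Kurdyka and Orro \cite{KO}, it is bi-Lipschitz
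equivalent to a definable one. This is all we need.

\begin{corollary}\label{submanifolds}
Let $X$ be a connected definable $C^1$ submanifold of $\R^m$ without
boundary, closed as a subset and of positive dimension. If $X$ is
uniformly contractible in the induced Riemannian metric, then it is
hypereuclidean.
\end{corollary}

\begin{proof}
By \cite{KP}, $X$ is a finite union of definable sets in each of which
any two points $x,y$ are joined by a path of length at most $c\|x-y\|$,
for some constant $c$. Let $X_1,\dots,X_k$ be their closures. Let
$d(x,y)$ be the infimum of $\sum_i\|x_i-x_{i+1}\|$ over the finite chains
from $x$ to $y$ in which any two consecutive points lie in a common
$X_j$. By the triangle inequality each $X_j$ need be used only once, so
$d$ is a definable metric.

Let $d_X$ be the geodesic distance. By continuity $d_X(x,y)\leq c\|x-y\|$
on each $X_j$, so $d_X\leq c\,d$. Conversely, cutting a path at its last
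visits to the closed sets $X_j$ gives a chain no longer than the path, so
$d\leq d_X$. Hence $(X,d)$ is a proper, uniformly contractible definable
metric space. It is unbounded, since a compact manifold of positive
dimension without boundary is not contractible. Now apply Theorem
\ref{B}.
\end{proof}

\end{document}
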